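\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}

\title{Non-Standard Uniserial Modules\\ over Large Valuation Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eklof and Shelah proved that a valuation domain of cardinality $\aleph_1$ has a non-standard uniserial module of every type whose Gamma invariant is $1$. We determine, for $\aleph_1$-generated types, how far the restriction on the ring can be relaxed. If the cardinality of the ring is below both $2^{\aleph_1}$ and $(2^{\aleph_0})^{+\omega_1}$, there are exactly $2^{\aleph_1}$ such modules. There is a counterexample of cardinality $2^{\aleph_1}$ in ZFC, and the second bound cannot be removed in ZFC.
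\end{abstract}

\section*{Introduction}

This paper takes up a question left aside by Eklof and Shelah in \cite{ES2}: what becomes of their existence theorem for non-standard uniserial modules when the valuation domain has more than $\aleph_1$ elements? The first non-standard uniserials were found by Shelah \cite{Sh1}; the later history is recounted in \cite{ES1}.

We consider types $J/R$ in which $J$ is generated by $\aleph_1$ elements but not by countably many. Such a type has an invariant $\Gamma(J/R)$, which records the countable stages at which $R$ is incomplete. (Definitions are in the next section.) Confirming one direction of a conjecture of Osofsky \cite{O}, Eklof and Shelah \cite[Theorem 12]{ES2} proved in ZFC:
\begin{quote}
{\em if $|R|=\aleph_1$ and $\Gamma(J/R)=1$, then some uniserial $R$-module of type $J/R$ is non-standard.}
\end{quote}
For larger rings there are results on particular examples, such as Bazzoni's observation following Theorem 11 of \cite{ES1}, but we know of no general theorem. Write $(2^{\aleph_0})^{+\omega_1}$ for the $\omega_1$-th cardinal after $2^{\aleph_0}$. We prove the following in ZFC (Theorem~\ref{main}):
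\begin{quote}
{\em if $|R|<\min\{2^{\aleph_1},(2^{\aleph_0})^{+\omega_1}\}$ and $\Gamma(J/R)=1$, then up to isomorphism there are exactly $2^{\aleph_1}$ non-standard uniserial $R$-modules of type $J/R$.}
\end{quote}
Neither bound can be improved. There is a valuation domain of cardinality $2^{\aleph_1}$, with quotient field $Q$, such that $\Gamma(Q/R)=1$ and every uniserial module of type $Q/R$ is standard. So the conjecture, read without a restriction on cardinality, is false. It is also consistent that there is such a domain of cardinality $(2^{\aleph_0})^{+\omega_1}=\aleph_{\omega_1}<2^{\aleph_1}$. Thus it is independent of ZFC whether $|R|<2^{\aleph_1}$ alone suffices (Theorem~\ref{indep}).

What matters is the size of the quotients $r_\sigma R/r_\tau R$, where the $r_\sigma^{-1}$ generate $J$. If these all have cardinality $\lambda$, then there is a complete answer for rings of any cardinality (Theorem~\ref{homog}):
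\begin{quote}
{\em the condition $\Gamma(J/R)=1$ guarantees a non-standard uniserial module if and only if $\lambda^{\aleph_1}>\lambda$, and it then yields exactly $\lambda^{\aleph_1}$ of them.}
\end{quote}
The existence theorem of \cite{ES2} is contained in the cases $\lambda=\aleph_0$ and $\lambda=\aleph_1$. In general, the existence of a counterexample of at most a given cardinality is equivalent to a uniformization principle (Theorem~\ref{criterion}). Types which need more than $\aleph_1$ generators are not treated here.

One of our constructions adapts the Devlin--Shelah proof of the weak diamond \cite{DS}, a principle applied to uniserial modules in \cite{FG} and \cite{ES1}. Another develops \cite[Theorems 7 and 8]{ES1}, and a third, like the construction in \cite{ES2}, is modelled on an Aronszajn tree. The counting problem amounts to computing a first derived limit. For certain systems of direct sums, such computations were made by Farah \cite{Fa} and Prasolov \cite{P}. The idea of reaching a ring of cardinality $2^{\aleph_1}$ by adjoining generic solutions to all problems of size $\aleph_1$ is used for Whitehead modules in \cite{ES3}.

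\section*{Preliminaries}

Throughout, $R$ is a valuation domain with quotient field $Q\ne R$ and unit group $R^*$. Our references are \cite{FS} for modules and \cite{J} for set theory. A {\em cub} is a closed unbounded set, and $\lim(\omega_1)$ is the set of non-zero countable limit ordinals. A {\em ladder} on $\delta\in\lim(\omega_1)$ is a strictly increasing sequence $\langle\nu_n\colon n<\omega\rangle$ with supremum $\delta$.

A module is {\em uniserial} if its submodules form a chain. It is {\em standard} if it is isomorphic to $J/I$ for some submodules $I\subseteq J$ of $Q$. A uniserial module $U$ has {\em type} $J/I$ if $J/I\cong D(a)/\Ann(a)$ for a non-zero $a\in U$, where $D(a)=\bigcup\{r^{-1}R\colon a\in rU\}$. In that case $U$ is standard exactly when $U\cong J/I$. As in \cite{ES2}, we deal with types $J/R$; see \cite{BFS} for the reduction to this case.

We always assume that $J$ is generated by $\aleph_1$ elements and not by fewer. A {\em representation} of $J$ is a sequence $\langle r_\sigma\colon\sigma<\omega_1\rangle$ of non-zero non-units such that the ideals $r_\sigma R$ strictly decrease and $J=\bigcup_\sigma r_\sigma^{-1}R$. The invariant $\Gamma(J/R)$ is the class, modulo the cub filter, of the set of $\delta\in\lim(\omega_1)$ for which the map
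\[
R\longrightarrow\varprojlim_{\sigma<\delta}R/r_\sigma R
\]
is not onto. It does not depend on the representation \cite[Lemma 2]{ES1}, and $\Gamma(J/R)=1$ means that this set contains a cub.

We use the following description, from \cite{BS} (see also \cite{ES1}). Let $e=\langle e^\tau_\sigma\colon\sigma<\tau<\omega_1\rangle$ be a family of units with
\begin{equation}
e^\rho_\sigma\equiv e^\rho_\tau e^\tau_\sigma\pmod{r_\sigma}\qquad(\sigma<\tau<\rho).\tag{$\dag$}
\end{equation}
Then there is a uniserial module $U_e$ of type $J/R$ with generators $a_\sigma$ such that $\Ann(a_\sigma)=r_\sigma R$ and $a_\sigma=e^\tau_\sigma r_\sigma^{-1}r_\tau a_\tau$. Every uniserial module of type $J/R$ is isomorphic to some $U_e$, and $U_1\cong J/R$.

The submodule $a_\sigma R$ consists of the elements killed by $r_\sigma$. So an isomorphism $U_e\to U_f$ takes each generator to a unit multiple of the corresponding generator. Hence $U_e\cong U_f$ if and only if there are units $c_\sigma$ with
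\begin{equation}
e^\tau_\sigma c_\tau\equiv f^\tau_\sigma c_\sigma\pmod{r_\sigma}\qquad(\sigma<\tau).\tag{$\dag\dag$}
\end{equation}

Put $H_\sigma=1+r_\sigma R$, $G=H_0$ and $G_\sigma=G/H_\sigma$. Note that $|H_\sigma/H_\tau|=|r_\sigma R/r_\tau R|$. We write these groups {\em additively} unless we say otherwise. If $x$ belongs to $G$, or to $G_\tau$ with $\tau\ge\sigma$, then $x\rest\sigma$ is its image in $G_\sigma$. The image of $N\subseteq G$ in $G_\sigma$ is $N_\sigma$. For a subgroup $N$ and $\delta\in\lim(\omega_1)$, let $\hat N_\delta=\varprojlim_{\sigma<\delta}N_\sigma$, a subgroup of $\prod_{\sigma<\delta}N_\sigma$. Finally, let
\[
A_\delta=\hat G_\delta/(\text{image of }G).
\]
Up to isomorphism, $A_\delta$ is unchanged if $\langle r_\sigma\colon\sigma<\delta\rangle$ is replaced by a cofinal subsequence.

A {\em cocycle of length} $\beta\le\omega_1$ is a family $e=\langle e^\tau_\sigma\colon\sigma<\tau<\beta\rangle$ with $e^\tau_\sigma\in G_\sigma$ and
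\[
e^\rho_\sigma=e^\rho_\tau\rest\sigma+e^\tau_\sigma\qquad(\sigma<\tau<\rho<\beta).
\]
Its $\tau$-th {\em column} is $e^\tau=\langle e^\tau_\sigma\colon\sigma<\tau\rangle$. Each $c\in\prod_{\sigma<\omega_1}G_\sigma$ gives a cocycle $(\partial c)^\tau_\sigma=c_\tau\rest\sigma-c_\sigma$. Let $\cU$ be the group of cocycles of length $\omega_1$ modulo those of the form $\partial c$.

\begin{lemma}\label{class}
The isomorphism classes of uniserial modules of type $J/R$ correspond bijectively to the elements of $\cU$, with $0$ corresponding to the standard module.
\end{lemma}

\proof We use multiplicative notation. Taking $c_0=1$ and $c_\sigma=(e^\sigma_0)^{-1}$ in $(\dag\dag)$, we can replace any family $e$ by one with all its entries in $G$. If $e$ and $f$ are two such families and $(\dag\dag)$ holds, then $c_\sigma\equiv c_0\pmod{r_0}$ for all $\sigma$. After dividing by $c_0$ we have $c_\sigma\in G$. \fin

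\begin{lemma}\label{extend}
Let $N$ be a subgroup of $G$. A cocycle $e$ of countable length $\beta$ with entries in the groups $N_\sigma$ extends to such a cocycle of length $\beta+1$. If $\beta\in\lim(\omega_1)$, the possible new columns form a coset of $\hat N_\beta$ in $\prod_{\sigma<\beta}N_\sigma$.
\end{lemma}

\proof If $\beta=\tau+1$, put $e^\beta_\tau=0$ and $e^\beta_\sigma=e^\tau_\sigma$ for $\sigma<\tau$. If $\beta$ is a limit, take a ladder on $\beta$ and successively choose $w_n\in N_{\nu_n}$ with $w_{n+1}\rest\nu_n=w_n-e^{\nu_{n+1}}_{\nu_n}$. Then $e^\beta_\sigma=w_n\rest\sigma+e^{\nu_n}_\sigma$ is independent of the choice of $\nu_n>\sigma$, and defines a suitable column. The last assertion is immediate from the cocycle identity. \fin

\section*{The Width of a Type}

\noindent{\bf Definition.} The {\em width} of $J/R$ is the cardinal
\[
\lambda=\min_{\gamma<\omega_1}\ \sup_{\gamma<\tau<\omega_1}|r_\gamma R/r_\tau R|.
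\]
The type is {\em homogeneous} if for some representation $|r_\sigma R/r_\tau R|=\lambda$ whenever $\sigma<\tau$.

\medskip
The width is infinite and at most $|R|$. It is independent of the representation, because any two representations are interleaved. The essentially countable types of \cite{ES2} are those of width $\aleph_0$. If $R$ has the same cardinality as its residue field, then every type is homogeneous of width $|R|$.

The hypothesis $\Gamma(J/R)=1$ says only that the groups $A_\delta$ are non-zero on a cub. The ring structure forces them to be large. Put $t_\sigma=r_{\sigma+1}r_\sigma^{-1}$.

\begin{lemma}\label{large}
Suppose that the map $R\to\hat R=\varprojlim_{\sigma<\delta}R/r_\sigma R$ is not onto, and that $t$ divides $t_\sigma$ for cofinally many $\sigma<\delta$. Then $|A_\delta|\ge|R/tR|$.
\end{lemma}

\proof Let $\bar R$ be the image of $R$. We first show that $tx\in\bar R$ implies $x\in\bar R$. Let $x=\langle x_\sigma+r_\sigma R\rangle$, and let $tx$ be the image of $y$. If $t\mid t_\sigma$, then $tx_{\sigma+1}\equiv y\pmod{tr_\sigma}$. So $y/t\in R$ and $x_\sigma\equiv y/t\pmod{r_\sigma}$. This holds for cofinally many $\sigma$, so $x$ is the image of $y/t$.

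Now fix $\rho<\delta$ with $t\mid r_\rho$, and fix $x\in\hat R\setminus\bar R$. Subtracting an element of $\bar R$, we may suppose that $x$ maps to $0$ in $R/r_\rho R$. In multiplicative notation, $1+ax\in\hat G_\delta$ for every $a\in R$. Suppose that $1+ax=u(1+bx)$ with $u\in G$. Then $u\equiv1\pmod{r_\rho}$, and $(a-ub)x=u-1\in\bar R$. Since $tx\notin\bar R$, the element $a-ub$ does not divide $t$. Therefore $t$ divides it, and $a\equiv ub\equiv b\pmod t$. \fin

Put $\lambda_\sigma=|H_\sigma/H_{\sigma+1}|=|R/t_\sigma R|$. Call a representation {\em normal} if:
\begin{enumerate}
\item[(N1)] the $\lambda_\sigma$ are infinite, $|G_{\sigma+1}|=\lambda_\sigma$, and the sequence of the $\lambda_\sigma$ is either constant or strictly increasing, with supremum the width $\lambda$;
\item[(N2)] $|A_\delta|\ge\sup_{\sigma<\delta}\lambda_\sigma$ for every $\delta\in\lim(\omega_1)$.
\end{enumerate}
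Every tail of a normal representation is normal.

\begin{proposition}\label{normal}
If $\Gamma(J/R)=1$, then $J$ has a normal representation. If $J/R$ is homogeneous, it has one with constant $\lambda_\sigma$.
\end{proposition}

\proof We repeatedly pass to the subsequence indexed by a cub, and re-index. We may suppose that $R$ is incomplete at every limit $\delta$, and that $\sup_\tau|r_\gamma R/r_\tau R|=\lambda$ for every $\gamma$.

Suppose first that this supremum is attained for every $\gamma$. (A homogeneous type has a representation of this kind.) Passing to a cub, we get $|r_\sigma R/r_\tau R|=\lambda$ for all $\sigma<\tau$. We claim that for each $\delta$ in some cub there is $\tau<\omega_1$ such that $t_\tau\mid t_\sigma$ for cofinally many $\sigma<\delta$. If one $t_\tau$ divides uncountably many $t_\sigma$, take the limit points of the set of these $\sigma$. Otherwise each $t_\sigma$ is divisible by $t_\tau$ for all large $\tau$, and every limit $\delta$ has the property. By Lemma~\ref{large}, $|A_\delta|\ge\lambda$ on this cub. Passing to it gives a normal representation.

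In the remaining case we may pass to a tail on which $|r_0R/r_\tau R|<\lambda$ for all $\tau$. Then $\lambda$ is uncountable, and by passing to a cub containing $0$ we can arrange that $\lambda_\sigma>|r_0R/r_\sigma R|+\aleph_0$ for all $\sigma$. This gives (N1), with strictly increasing $\lambda_\sigma$. For $\tau<\sigma$ we have $|R/t_\tau R|<|R/t_\sigma R|$, and hence $t_\tau\mid t_\sigma$. So Lemma~\ref{large} gives $|A_\delta|\ge\lambda_\tau$ for every $\tau<\delta$. \fin

\begin{lemma}\label{tail}
If the representation is normal and $\lambda<\lambda^{\aleph_0}$, then $\lambda_\sigma^{\aleph_0}=\lambda^{\aleph_0}$ for all large $\sigma$.
\end{lemma}

\proof This is clear if the $\lambda_\sigma$ are constant. Otherwise $\cf\,\lambda=\omega_1$, so $\lambda^{\aleph_0}=\sup_\sigma\lambda_\sigma^{\aleph_0}$. Thus $\lambda_\sigma^{\aleph_0}>\lambda$ for some $\sigma$, and then $\lambda_\sigma^{\aleph_0}=\lambda^{\aleph_0}$. \fin

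\section*{Uniformization}

This section is purely set-theoretic. The principle below is a variant of Shelah's principle Unif \cite[Appendix]{Sh2}.

Call $\bar\kappa=\langle\kappa_\alpha\colon\alpha<\omega_1\rangle$ {\em suitable} if it is a non-decreasing sequence of infinite cardinals with $\kappa_\alpha^{\aleph_0}=\kappa_\alpha$. For $\beta\le\omega_1$, let $T_\beta$ be the set of functions $\prod_{\alpha<\beta}\kappa_\alpha$.

\medskip
\noindent{\bf Definition.} A set $S\subseteq\lim(\omega_1)$ is {\em small} if there is a function $F$, mapping $T_\delta$ to $T_\delta$ for each $\delta\in S$, such that for every $g\in\prod_{\delta\in S}T_\delta$ there is $\eta\in T_{\omega_1}$ with
\[
F(\eta\rest\delta)=g(\delta)\quad\text{for all }\delta\in S.
\]
The principle $\Un(\bar\kappa)$ says that $\lim(\omega_1)$ is small.

\medskip
It makes no difference if $\eta(\alpha)$ is allowed to range over some other fixed non-empty set of cardinality at most $\kappa_\alpha$. In particular, countably many members of $T_{\omega_1}$ can be coded coordinatewise by a single one.

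\begin{lemma}\label{small}
Let $\bar\kappa$ be suitable.

(i) Countable sets are small. If $\Un(\bar\kappa)$ fails, there are $\aleph_1$ pairwise disjoint sets which are not small, and they remain so when countably many points are removed.

(ii) If $\kappa_\alpha^{\aleph_1}=\kappa_\alpha$ for all $\alpha$, then $\Un(\bar\kappa)$ holds.

(iii) If $\bar\kappa$ has constant value $\kappa$ and $\Un(\bar\kappa)$ holds, then $\kappa^{\aleph_1}=\kappa$.
\end{lemma}

\proof (i) Singletons are small, with $F$ the identity, and subsets of small sets are small. By the coding just mentioned, so are countable unions of small sets. Now apply Ulam's theorem: a proper $\sigma$-ideal on $\omega_1$ containing the singletons admits $\aleph_1$ disjoint sets outside the ideal.

(ii) Let $\eta(\alpha)$ be $\langle g(\delta)(\alpha)\colon\delta\in\lim(\omega_1),\ \delta>\alpha\rangle$.

(iii) This is the argument of \cite{DS}. Fix bijections $\pi_\delta\colon T_{\delta+\omega}\to T_\delta$. Given $\eta_0\in T_{\omega_1}$, choose $\eta_1,\eta_2,\dots$ so that
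\[
F(\eta_{n+1}\rest\delta)=\pi_\delta(\eta_n\rest(\delta+\omega))\qquad(\delta\in\lim(\omega_1)).
\]
Then $\langle\eta_n\rest\delta\colon n<\omega\rangle$ determines $\langle\eta_n\rest(\delta+\omega)\colon n<\omega\rangle$. By induction on $\delta$, the sequence $\langle\eta_n\rest\omega\colon n<\omega\rangle$ determines $\eta_0$. Hence $\kappa^{\aleph_1}\le\kappa^{\aleph_0}=\kappa$. \fin

\section*{Many Uniserial Modules}

In this section $\Gamma(J/R)=1$, the representation is normal, $\lambda$ is the width, and $\kappa_\sigma=\lambda_\sigma^{\aleph_0}$. Thus $\bar\kappa$ is suitable. We give three constructions, which are combined in Theorem~\ref{count}.

\begin{theorem}\label{weak}
If $\Un(\bar\kappa)$ fails, then $|\cU|\ge\lambda^{\aleph_1}$.
\end{theorem}

\proof For each cocycle $e$ of countable length, use Lemma~\ref{extend} to fix a column $\varepsilon(e)$ which extends it. For each $a\in A_\delta$, fix a representative $\tilde a\in\hat G_\delta$. Given $g\in\prod_{\delta\in\lim(\omega_1)}A_\delta$, define a cocycle $e[g]$ by recursion. Its $\beta$-th column is $\varepsilon(e[g]\rest\beta)$ if $\beta$ is a successor, and is
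\[
\varepsilon(e[g]\rest\beta)+\widetilde{g(\beta)}
\]
if $\beta$ is a limit. Here $e\rest\beta$ denotes the restriction to length $\beta$.

Suppose that $e[g]-e[g']=\partial c$, and put $\eta(\alpha)=(c_\alpha,e[g]^\alpha,e[g']^\alpha)$. By (N1), this triple lies in a fixed set of cardinality at most $\kappa_\alpha$. For $\sigma<\delta\in\lim(\omega_1)$ we have
\[
\bigl(\widetilde{g(\delta)}-\widetilde{g'(\delta)}\bigr)_\sigma-c_\delta\rest\sigma
=\varepsilon(e[g']\rest\delta)_\sigma-\varepsilon(e[g]\rest\delta)_\sigma-c_\sigma.
\]
The left side, as a function of $\sigma$, represents $g(\delta)-g'(\delta)\in A_\delta$. The right side is computed from $\eta\rest\delta$. So there is one function $\Phi$, mapping $T_\delta$ to $A_\delta$ for each $\delta$, with the following property:
\begin{quote}
$(*)$\quad if $e[g]$ and $e[g']$ are equal in $\cU$, then for some $\eta\in T_{\omega_1}$ we have $g(\delta)-g'(\delta)=\Phi(\eta\rest\delta)$ for all $\delta\in\lim(\omega_1)$.
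\end{quote}

By Lemma~\ref{small}(i) there are disjoint non-small sets $S_\gamma$ ($\gamma<\omega_1$) with $\min S_\gamma>\gamma$. Let
\[
D_\gamma=\{\langle\Phi(\eta\rest\delta)\colon\delta\in S_\gamma\rangle\colon\eta\in T_{\omega_1}\}\subseteq\prod_{\delta\in S_\gamma}A_\delta.
\]
We claim that this product is not covered by $\kappa_\gamma$ translates of $D_\gamma$. Suppose that it is. By coding the index of a translate into $\eta(\gamma)$, we obtain a function $\Phi'$ such that every member of the product has the form $\langle\Phi'(\eta\rest\delta)\colon\delta\in S_\gamma\rangle$. By coding countably many $\eta$ as one, we get the same statement with $A_\delta^\omega$ in place of $A_\delta$. But (N2) gives
\[
|A_\delta^\omega|\ge\bigl(\sup_{\sigma<\delta}\lambda_\sigma\bigr)^{\aleph_0}\ge|T_\delta|.
\]
Composing with surjections $A_\delta^\omega\to T_\delta$ shows that $S_\gamma$ is small, a contradiction.

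We can therefore choose $g_{\gamma,j}\in\prod_{\delta\in S_\gamma}A_\delta$ for $j<\kappa_\gamma$ so that $g_{\gamma,j}-g_{\gamma,k}\notin D_\gamma$ whenever $k<j$. For $\zeta\in T_{\omega_1}$, let $g_\zeta$ agree with $g_{\gamma,\zeta(\gamma)}$ on each $S_\gamma$ and vanish elsewhere. By $(*)$, the cocycles $e[g_\zeta]$ are distinct in $\cU$. Their number is $\prod_\gamma\kappa_\gamma=(\sup_\gamma\kappa_\gamma)^{\aleph_1}=\lambda^{\aleph_1}$. \fin

The next proof uses a coherent sequence of finite-to-one functions, as in the familiar construction of an Aronszajn tree (cf.\ \cite{T}). We make these functions grow fast relative to the groups $G_\sigma$.

\begin{theorem}\label{countable}
If $\lambda=\aleph_0$, then $|\cU|\ge2^{\aleph_0}$.
\end{theorem}

\proof Write each $G_{\xi+1}$ as the union of an increasing sequence of finite sets $E_{\xi,m}$ ($m<\omega$). We first construct functions $\varphi_\beta\colon\beta\to\omega$ ($\beta<\omega_1$) such that:
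\begin{enumerate}
\item[(a)] if $\alpha<\beta$, then $\varphi_\beta\rest\alpha$ and $\varphi_\alpha$ differ at only finitely many places;
\item[(b)] if $x\in G_\beta$ and $k<\omega$, then all but finitely many $\xi<\beta$ satisfy $\varphi_\beta(\xi)\ge k$ and $x\rest(\xi+1)\in E_{\xi,\varphi_\beta(\xi)}$.
\end{enumerate}
At a successor step, extend the previous function arbitrarily. At a limit $\delta$, take a ladder with $\nu_0=0$ and an enumeration $\langle x_n\colon n<\omega\rangle$ of $G_\delta$. For $\nu_n\le\xi<\nu_{n+1}$, let $\varphi_\delta(\xi)$ be the least $m\ge\max\{n,\varphi_{\nu_{n+1}}(\xi)\}$ such that $E_{\xi,m}$ contains $x_j\rest(\xi+1)$ for all $j\le n$. By (b) for $\nu_{n+1}$, this differs from $\varphi_{\nu_{n+1}}(\xi)$ for only finitely many $\xi$ in the interval. So (a) holds. For $x=x_j$ and a given $k$, put $n=\max\{j,k\}$. The requirement in (b) holds for $\xi\ge\nu_n$ by construction, and for almost all $\xi<\nu_n$ by (a) and the inductive hypothesis.

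Next, for each $\xi$, choose $h_\xi(s)\in H_\xi$ for $s\in{}^{<\omega}2$, by induction on the length of $s$. We require that
\begin{equation}
\bigl(h_\xi(s)-h_\xi(s')-h_\xi(u)+h_\xi(u')\bigr)\rest(\xi+1)\notin E_{\xi,m}-E_{\xi,m}\tag{$**$}
\end{equation}
whenever $s\neq s'$ have length $m$ and $u,u'$ have length less than $m$. Each choice has only finitely many elements of the infinite group $H_\xi/H_{\xi+1}$ to avoid, so this is possible.

For $z\in{}^\omega2$ and $\alpha<\beta$, put
\[
e[z]^\beta_\alpha=\sum_{\xi<\alpha}\bigl(h_\xi(z\rest\varphi_\beta(\xi))-h_\xi(z\rest\varphi_\alpha(\xi))\bigr)\rest\alpha.
\]
The sum is finite by (a). It defines a cocycle, because $h_\xi(s)\rest\alpha=0$ for $\xi\ge\alpha$.

Suppose that $z\ne z'$ and $e[z]-e[z']=\partial c$. Choose $k$ with $z\rest k\ne z'\rest k$. For each limit $\beta$, consider the finite set of exceptions to (b) for $c_\beta$ and $k$. By Fodor's lemma, there are $\gamma<\omega_1$ and an uncountable $Y\subseteq\omega_1\setminus\gamma$ such that these exceptions lie below $\gamma$ for all $\beta\in Y$. By (a), we may also suppose that $\varphi_\beta\rest\gamma$ is the same for all $\beta\in Y$.

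Each $\varphi_\beta$ is finite-to-one, and there is no finite-to-one map from $\omega_1$ to $\omega$. So there are $\alpha<\beta$ in $Y$ with $\varphi_\beta\rest\alpha\ne\varphi_\alpha$. Let $\xi$ be the first place where they differ. Then $\xi\ge\gamma$. Let $m>m'$ be the two values at $\xi$, so that $m\ge k$. Restricting $e[z]^\beta_\alpha-e[z']^\beta_\alpha=c_\beta\rest\alpha-c_\alpha$ to $\xi+1$ gives
\begin{multline*}
\pm\bigl(h_\xi(z\rest m)-h_\xi(z'\rest m)-h_\xi(z\rest m')+h_\xi(z'\rest m')\bigr)\rest(\xi+1)\\
=c_\beta\rest(\xi+1)-c_\alpha\rest(\xi+1).
\end{multline*}
The right side lies in $E_{\xi,m}-E_{\xi,m}$, contrary to $(**)$. \fin

In the third construction the cocycles take their values in a small subgroup $N$. The point is that we can compare them inside $N$, although the sequences $c$ which might identify them range over all of $G$.

\begin{theorem}\label{pigeon}
If $\aleph_1\le\lambda<\lambda^{\aleph_0}$, then $|\cU|\ge\lambda^{\aleph_0}$.
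\end{theorem}

\proof Put $\kappa=\lambda^{\aleph_0}$, and let $\mu$ be the least uncountable cardinal with $\mu^{\aleph_0}>\lambda$. Then $\mu^{\aleph_0}=\kappa$. By Lemma~\ref{tail} we may pass to a tail on which every $\lambda_\sigma\ge\mu$. Choose a subgroup $N\subseteq G$ of cardinality $\mu$ such that, for each $\sigma$, the group $N\cap H_\sigma$ has $\mu$ elements which are distinct modulo $H_{\sigma+1}$.

We shall find sets $W_\delta=-W_\delta\subseteq\prod_{\sigma<\delta}N_\sigma$, for $\delta\in\lim(\omega_1)$, with two properties:
\begin{enumerate}
\item[(A)] no coset of $\hat N_\delta$ in $\prod_{\sigma<\delta}N_\sigma$ is covered by fewer than $\kappa$ translates of $W_\delta$;
\item[(B)] $\prod_{\sigma<\omega_1}N_\sigma$ is the union of at most $\lambda$ sets $P$, for each of which there is a limit $\delta$ such that $(d-d')\rest\delta\in W_\delta$ for all $d,d'\in P$.
\end{enumerate}

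{\em Case 1: $\lambda<2^{\aleph_0}$.} Here $\mu=\aleph_1$ and $\kappa=2^{\aleph_0}$. Write $N$ as an increasing union of countable subgroups $N^i$ ($i<\omega_1$), and let $W_\delta=\prod_{\sigma<\delta}(N^\delta)_\sigma$. For every $d$ there is a limit $\delta$ with $d\rest\delta\in W_\delta$, and this gives (B). For (A), take a ladder on $\delta$ and choose $y_n\in N\cap H_{\nu_n}$ outside $N^\delta+H_{\nu_n+1}$. The sums $\sum_{n\in Y}y_n$ ($Y\subseteq\omega$) converge in $\hat N_\delta$. They are pairwise incongruent modulo the group $W_\delta$: if $n$ is the first place where two sets $Y$ differ, look at the coordinate $\nu_n+1$.

{\em Case 2: $2^{\aleph_0}\le\lambda$.} Now $\mu>\aleph_1$, and $\theta^{\aleph_0}\le\lambda$ for all $\theta<\mu$. It follows that $\cf\,\mu=\omega$. Let $W_\delta$ be the set of sequences which vanish on a cofinal subset of $\delta$.

Sums $\sum_n y_n$ with $y_n\in N\cap H_{\nu_n}$ show that $|\hat N_\delta|\ge\mu^{\aleph_0}=\kappa$. Two members of a coset of $\hat N_\delta$ which agree cofinally are equal. So a translate of $W_\delta$ meets such a coset in at most $2^{\aleph_0}<\kappa$ points, and (A) follows.

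For (B), write $N=\bigcup_{i<\omega}N^i$ with $|N^i|<\mu$. For each $d$ there are $i$ and a set $Y\subseteq\omega_1$ of order type $\omega$ such that $d_\sigma\in(N^i)_\sigma$ for $\sigma\in Y$. There are at most $\sum_i(\aleph_1\cdot|N^i|)^{\aleph_0}\le\lambda$ possibilities for the function $d\rest Y$. Classify the sequences $d$ by this function, and take $\delta=\sup Y$.

\smallskip
In either case, Lemma~\ref{extend} and (A) allow us to build cocycles $e[j]$ ($j<\kappa$), with entries in the groups $N_\sigma$, such that
\[
e[j]^\delta-e[k]^\delta\notin W_\delta\qquad(j\ne k,\ \delta\in\lim(\omega_1)).
\]
We do this one column at a time, and at a limit $\delta$ we choose the columns by recursion on $j$. Since $\kappa>\lambda$, it is enough to show that each element of $\cU$ is represented by at most $\lambda$ of these cocycles.

Suppose instead that $e[j]-f=\partial c^j$ for a fixed $f$ and for $\lambda^+$ values of $j$. Using coset representatives, choose maps $\pi_\sigma\colon G_\sigma\to N_\sigma$ such that $\pi_\sigma(x+y)=\pi_\sigma(x)+y$ for $y\in N_\sigma$. Put $d^j_\sigma=\pi_\sigma(c^j_\sigma)$. Then $\lambda^+$ of the $d^j$ lie in a single set $P$ from (B); let $\delta$ be its ordinal. As $|G_\delta|\le\lambda$, there are $j\ne k$ among them with $c^j_\delta=c^k_\delta$. For $\sigma<\delta$ we get
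\[
e[j]^\delta_\sigma-e[k]^\delta_\sigma=c^k_\sigma-c^j_\sigma.
\]
The left side is in $N_\sigma$, so the right side equals $d^k_\sigma-d^j_\sigma$. Hence $e[j]^\delta-e[k]^\delta\in W_\delta$, a contradiction. \fin

\begin{theorem}\label{count}
If $\lambda<\lambda^{\aleph_0}$, or if $\Un(\bar\kappa)$ fails, then up to isomorphism there are exactly $\lambda^{\aleph_1}$ non-standard uniserial modules of type $J/R$.
\end{theorem}

\proof There are at most $\lambda^{\aleph_1}$ cocycles, so by Lemma~\ref{class} we need only show that $|\cU|\ge\lambda^{\aleph_1}$. If $\Un(\bar\kappa)$ fails, this is Theorem~\ref{weak}. Suppose that $\lambda<\lambda^{\aleph_0}$. By Lemma~\ref{tail}, we may pass to a tail on which $\bar\kappa$ has constant value $\lambda^{\aleph_0}$. If $\lambda^{\aleph_0}<\lambda^{\aleph_1}$, then $\Un(\bar\kappa)$ fails by Lemma~\ref{small}(iii). If $\lambda^{\aleph_0}=\lambda^{\aleph_1}$, apply Theorem~\ref{countable} or Theorem~\ref{pigeon}. \fin

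\section*{Counterexamples}

We now go in the other direction and turn uniformization into a ring. We shall adjoin elements which make every module $U_e$ standard, and show that they do not supply limits for certain fixed Cauchy sequences.

\begin{theorem}\label{ring}
Suppose that $\bar\kappa$ is suitable, $\kappa_0\ge\aleph_2$, and $\Un(\bar\kappa)$ holds. Then there is a valuation domain $R$ of cardinality $\sup_\alpha\kappa_\alpha$ such that $Q$ is $\aleph_1$-generated, $\Gamma(Q/R)=1$, and every uniserial module of type $Q/R$ is standard. If $\bar\kappa$ has constant value $\kappa$, then $Q/R$ is homogeneous of width $\kappa$.
\end{theorem}

\proof Let $F$ witness $\Un(\bar\kappa)$. All groups of units are written multiplicatively in this proof.

\medskip
\noindent{\em The ambient field.} Put $B_\alpha=\omega_2\times T_{\alpha+1}$, a set of cardinality $\kappa_\alpha$. Well-order $B=\bigcup_{\alpha<\omega_1}B_\alpha$ so that $B_\alpha$ precedes $B_\beta$ when $\alpha<\beta$. Let $\Lambda$ be the free abelian group on $B$, in which an element is positive if its last non-zero coefficient is positive. The subgroup $\Lambda_\alpha$ generated by $\bigcup_{\beta<\alpha}B_\beta$ is convex.

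Let $K$ be the field of formal series $\sum_{g\in\Lambda}a_gX^g$ with rational coefficients and well-ordered support. Let $v$ be its valuation and $\cO$ its valuation ring. Let $K_\alpha$ consist of the series with support in $\Lambda_\alpha$, and put $\cO_\alpha=\cO\cap K_\alpha$. For $y\in\cO$, let $y\rest\alpha$ be the sum of the terms of $y$ with exponent in $\Lambda_\alpha$. This truncation is a ring homomorphism $\cO\to\cO_\alpha$. For limit $\delta$, the truncations identify $\cO_\delta$ with $\varprojlim_{\alpha<\delta}\cO_\alpha$.

Say that a series {\em involves} $b\in B$ if $b$ has a non-zero coefficient in some element of its support. The series which do not involve $b$ form a subfield, closed under truncations and under the limits just described.

\medskip
\noindent{\em The ring.} We define an increasing chain of fields $Q_\alpha\subseteq K_\alpha$, with valuation rings $R_\alpha=Q_\alpha\cap\cO$, such that:
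\begin{enumerate}
\item[(1)] $|Q_\alpha|\le\kappa_\alpha$, and $X^g\in Q_\alpha$ for $g\in\Lambda_\alpha$;
\item[(2)] if $y\in R_\beta$ and $\alpha<\beta$, then $y\rest\alpha\in R_\alpha$;
\item[(3)] each element of $Q_\alpha$ involves only countably many members of $B$.
\end{enumerate}
Let $Q_0=\mathbb Q$ and $Q_{\alpha+1}=Q_\alpha(X^b\colon b\in B_\alpha)$. Only (2) needs checking. Write $y\in R_{\alpha+1}$ as $p/q$, where $p$ and $q$ are $Q_\alpha$-linear combinations of monomials $X^g$ with $g$ in the group generated by $B_\alpha$. After dividing by a term of $q$, we may suppose that $q$ is $1$ plus terms with $g>0$. Then $p\in\cO$, so $p$ has no terms with $g<0$, and $y\rest\alpha$ is the term of $p$ with $g=0$. This lies in $R_\alpha$.

Let $\delta$ be a limit. Put $Q_{<\delta}=\bigcup_{\alpha<\delta}Q_\alpha$, and let $\bar Q_\delta$ be its closure in the valuation topology of $K_\delta$. This is a field. By (2) below $\delta$, an element $y\in\cO_\delta$ lies in $\bar Q_\delta$ if and only if $y\rest\alpha\in R_\alpha$ for all $\alpha<\delta$. Also, each element of $\bar Q_\delta$ is the limit of a countable sequence from $Q_{<\delta}$. So any field $Q_\delta$ between $Q_{<\delta}$ and $\bar Q_\delta$ satisfies (2) and (3).

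To choose $Q_\delta$, call a family $e=\langle e^\tau_\sigma\colon\sigma<\tau\le\delta\rangle$ a {\em $\delta$-system} if
\[
e^\tau_\sigma\in R_\sigma^*\quad\text{and}\quad e^\rho_\sigma=(e^\rho_\tau\rest\sigma)\,e^\tau_\sigma\qquad(\sigma<\tau<\rho\le\delta).
\]
Given a $\delta$-system $e$, an ordinal $i<\omega_2$ and $t\in T_\delta$, define units $c_\alpha=c_\alpha(e,i,t)$ of $\cO_\alpha$, for $\alpha\le\delta$, by
\begin{equation}
\begin{aligned}
c_0&=1,\\
c_{\alpha+1}&=e^{\alpha+1}_\alpha c_\alpha\bigl(1+X^{(i,\,t\rest(\alpha+1))}\bigr),\\
c_\beta\rest\alpha&=e^\beta_\alpha c_\alpha\quad\text{for }\alpha<\beta,\text{ if $\beta$ is a limit.}
\end{aligned}\tag{$\natural$}
\end{equation}
By induction, $c_\tau\rest\sigma=e^\tau_\sigma c_\sigma$ for all $\sigma<\tau$. In particular, the last clause of $(\natural)$ prescribes a compatible family of truncations, and so defines $c_\beta$.

There are at most $\prod_{\sigma<\delta}\kappa_\sigma^{\aleph_0}=|T_\delta|$ many $\delta$-systems. Fix a map $\psi_\delta$ from $T_\delta$ onto the set of them. For $t\in T_\delta$ and $0<i<\omega_2$, put
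\[
e(t)=\psi_\delta(F(t)),\qquad c(i,t)=c_\delta(e(t),i,t).
\]
Call $(i,t)$ {\em admissible} if $c(i,t)\in\bar Q_\delta$ and no entry of $e(t)$ involves a generator $(j,s)$ with $j\ge i$. Let $Q_\delta$ be generated over $Q_{<\delta}$ by the $c(i,t)$ for admissible $(i,t)$. Then (1) holds as well.

Let $R=\bigcup_\alpha R_\alpha$. This is a valuation domain with quotient field $Q=\bigcup_\alpha Q_\alpha$ and value group $\Lambda$, and it has cardinality $\sup_\alpha\kappa_\alpha$. Choose $b_\alpha\in B_\alpha$ with first coordinate $0$, and put $r_\alpha=X^{b_\alpha}$. The $r_\alpha$ form a representation of $Q$. For $y\in R$,
\begin{equation}
y\rest(\alpha+1)=0\ \Longrightarrow\ y\in r_\alpha R\ \Longrightarrow\ y\rest\alpha=0.\tag{$\natural\natural$}
\end{equation}
If $\sigma<\tau$, the elements $r_\sigma X^b$ ($b\in B_0$) are distinct modulo $r_\tau R$. This proves the last assertion of the theorem.

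\medskip
\noindent{\em Every uniserial module of type $Q/R$ is standard.} Let $f$ be a family of units of $R$ satisfying $(\dag)$, and put $e^\tau_\sigma=f^\tau_\sigma\rest\sigma$. By (2) and $(\natural\natural)$, the restriction of $e$ to the ordinals $\le\delta$ is a $\delta$-system for each limit $\delta$. So by the choice of $F$ there is $\eta\in T_{\omega_1}$ such that this restriction equals $e(\eta\rest\delta)$ for every limit $\delta$. By (3) there is $i$, with $0<i<\omega_2$, such that the entries of $e$ involve no $(j,s)$ with $j\ge i$.

Define $c_\alpha$ for all $\alpha<\omega_1$ by $(\natural)$, using $e$, $i$ and $\eta$. We claim that $c_\alpha\in R_\alpha$. The successor step is clear. At a limit $\delta$, the truncations of $c_\delta=c(i,\eta\rest\delta)$ lie in the rings $R_\alpha$ by the inductive hypothesis. So $c_\delta\in\bar Q_\delta$, the pair $(i,\eta\rest\delta)$ is admissible, and $c_\delta\in R_\delta$.

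Now put $u_\sigma=c_{\sigma+1}(f^{\sigma+1}_\sigma)^{-1}\in R^*$. For $\sigma<\tau$, the first implication in $(\natural\natural)$ gives $c_{\tau+1}\equiv f^{\tau+1}_{\sigma+1}c_{\sigma+1}\pmod{r_\sigma}$. Hence, modulo $r_\sigma$,
\[
u_\tau\equiv(f^{\tau+1}_\tau)^{-1}f^{\tau+1}_{\sigma+1}f^{\sigma+1}_\sigma u_\sigma\equiv f^\tau_\sigma u_\sigma.
\]
By $(\dag\dag)$, $U_f\cong U_1$.

\medskip
\noindent{\em The invariant is $1$.} Fix a limit $\delta$ and a ladder on it, and let $z=\sum_nr_{\nu_n}\in\cO_\delta$. The partial sums define an element of $\varprojlim_{\sigma<\delta}R/r_\sigma R$. If it came from $y\in R$, then $z=y\rest\delta\in R_\delta$. So it suffices to show that $z\notin Q_\delta$.

Otherwise there are $\alpha<\delta$ and distinct admissible pairs $(i_m,t_m)$ with
\[
z\in K_\alpha\bigl(c(i_1,t_1),\dots,c(i_n,t_n)\bigr).
\]
Take $n$ minimal; $n\ge1$ because $z\notin K_\alpha$. Arrange that $i_n$ is the largest of the $i_m$. Put $c=c(i_n,t_n)$ and $E=K_\alpha(c(i_m,t_m)\colon m<n)$. Since $z\in E(c)\setminus E$, the element $c$ is algebraic over $E(z)$.

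Choose $\beta$ with $\alpha\le\beta<\delta$ such that $t_n\rest(\beta+1)\ne t_m\rest(\beta+1)$ whenever $m<n$ and $i_m=i_n$. Let $b=(i_n,t_n\rest(\beta+1))$. No element of $K_\alpha$ involves $b$, and neither does $z$, since $i_n>0$. By admissibility, no entry of any $e(t_m)$, $m\le n$, involves $b$. So by $(\natural)$ and the choice of $\beta$, the elements $c(i_m,t_m)$ with $m<n$ do not involve $b$. Thus no element of $E(z)$ involves $b$.

On the other hand, $(\natural)$ shows that $c\rest(\beta+1)=w(1+X^b)$, where $w\ne0$ does not involve $b$. So $c$ involves $b$. For each positive integer $a$, consider the automorphism of $K$ which multiplies the coefficient of $X^g$ by $a^{g(b)}$, where $g(b)$ is the coefficient of $b$ in $g$. These automorphisms fix $E(z)$ pointwise and send $c$ to infinitely many different elements. This is impossible, since $c$ is algebraic over $E(z)$. \fin

\section*{Consequences}

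We can now prove the ZFC results stated in the Introduction.

\begin{theorem}\label{main}
(i) Suppose that $|R|<2^{\aleph_1}$ and $|R|<(2^{\aleph_0})^{+\omega_1}$. If $\Gamma(J/R)=1$, then up to isomorphism there are exactly $2^{\aleph_1}$ non-standard uniserial $R$-modules of type $J/R$.

(ii) There is a valuation domain $R$ of cardinality $2^{\aleph_1}$ such that $\Gamma(Q/R)=1$ and every uniserial $R$-module of type $Q/R$ is standard.
\end{theorem}

\proof (i) Take a normal representation, and let $\lambda$ be the width. Then $\lambda<2^{\aleph_1}=\lambda^{\aleph_1}$. By Theorem~\ref{count} we may suppose that $\lambda^{\aleph_0}=\lambda$. The cardinals $\kappa_\sigma=\lambda_\sigma^{\aleph_0}$ then lie between $2^{\aleph_0}$ and $\lambda$, and this interval contains only countably many cardinals. So on a tail $\bar\kappa$ is constant, necessarily with value $\lambda$. For this tail $\Un(\bar\kappa)$ fails by Lemma~\ref{small}(iii), and Theorem~\ref{count} applies.

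(ii) Use Lemma~\ref{small}(ii) and Theorem~\ref{ring}, with $\kappa_\alpha=2^{\aleph_1}$. \fin

The proof of (i) used only the width of the type, so the bounds may be imposed on the width instead of on $|R|$. For homogeneous types the second bound is unnecessary, and we can say what happens at every cardinal.

\begin{theorem}\label{homog}
Let $\lambda$ be an infinite cardinal.

(i) Suppose that $\lambda^{\aleph_1}>\lambda$. If $J/R$ is homogeneous of width $\lambda$ and $\Gamma(J/R)=1$, then up to isomorphism there are exactly $\lambda^{\aleph_1}$ non-standard uniserial modules of type $J/R$.

(ii) Suppose that $\lambda^{\aleph_1}=\lambda$. Then there is a valuation domain $R$ of cardinality $\lambda$ such that $Q/R$ is homogeneous of width $\lambda$, $\Gamma(Q/R)=1$, and every uniserial module of type $Q/R$ is standard.
\end{theorem}

\proof For (i), take a normal representation with constant $\lambda_\sigma$. Either $\lambda<\lambda^{\aleph_0}$, or else $\bar\kappa$ has constant value $\lambda$ and $\Un(\bar\kappa)$ fails by Lemma~\ref{small}(iii). Apply Theorem~\ref{count}. Part (ii) follows from Lemma~\ref{small}(ii) and Theorem~\ref{ring}. \fin

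\noindent{\bf Remark.} By Proposition~\ref{normal}, a type with $\Gamma(J/R)=1$ is homogeneous unless its width is a singular cardinal of cofinality $\omega_1$. So Theorem~\ref{homog} covers all other widths. For example, every type of width $\aleph_\omega$ with invariant $1$ has $\aleph_\omega^{\aleph_1}$ non-standard uniserials, whatever the value of $2^{\aleph_1}$.

\medskip
For arbitrary types we have an exact criterion.

\begin{theorem}\label{criterion}
The following are equivalent for a cardinal $\theta$.

(a) There are a valuation domain $R$ with $|R|\le\theta$ and a type $J/R$ with $\Gamma(J/R)=1$ such that every uniserial module of type $J/R$ is standard.

(b) $\Un(\bar\kappa)$ holds for some suitable $\bar\kappa$ with $\aleph_2\le\kappa_\alpha\le\theta$ for all $\alpha$.
\end{theorem}

\proof Theorem~\ref{ring} shows that (b) implies (a). Assume (a), and let $\lambda\le\theta$ be the width. By the Remark and Theorem~\ref{homog}(i), $\lambda\ge\aleph_2$. So there is a normal representation with $\lambda_0\ge\aleph_2$. By Theorem~\ref{count}, $\lambda^{\aleph_0}=\lambda$, and $\Un(\bar\kappa)$ holds for $\kappa_\sigma=\lambda_\sigma^{\aleph_0}\le\lambda$. \fin

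\section*{Independence}

It remains to decide whether the second bound in Theorem~\ref{main}(i) is needed. The first test case is $\chi=\aleph_{\omega_1}$, under CH and $2^{\aleph_1}=\chi^+$. We show that this cardinal arithmetic is compatible with both answers. For earlier uses of forcing to uniformize families of $\chi^+$ subsets of a cardinal $\chi$, see \cite{MS}.

We need a well-known consequence of Jensen's principle $\square_\chi$ (cf.\ \cite{CFM}), and include its proof. The principle holds in G\"odel's universe L \cite{Je}. It provides cubs $C_\xi\subseteq\xi$ of order type less than $\chi$, for limit $\xi<\chi^+$, such that $C_\zeta=C_\xi\cap\zeta$ whenever $\zeta$ is a limit point of $C_\xi$.

\begin{lemma}\label{free}
Assume $\square_\chi$. There are functions $b_\xi\in\prod_{\alpha<\omega_1}\aleph_{\alpha+2}$ $(\xi<\chi^+)$ with the following property. For every $\theta<\chi^+$ there is $h\colon\theta\to\omega_1$ such that $b_\zeta(\alpha)<b_\xi(\alpha)$ whenever $\zeta<\xi<\theta$ and $\alpha\ge h(\zeta),h(\xi)$.
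\end{lemma}

\proof Put $b_0=0$ and $b_{\xi+1}=b_\xi+1$. For limit $\xi$, let $b_\xi(\alpha)=(\sup_{\zeta\in C_\xi}b_\zeta(\alpha))+1$ if $|C_\xi|<\aleph_{\alpha+2}$, and let $b_\xi(\alpha)=0$ otherwise. If $\zeta<\xi$, then $b_\zeta(\alpha)<b_\xi(\alpha)$ for all large $\alpha$.

We construct $h=h_\theta$ by induction. To pass from $\theta$ to $\theta+1$, increase each $h_\theta(\zeta)$ until $b_\zeta$ is below $b_\theta$ from that point on. Let $\theta$ be a limit. There are a closed cofinal set $D\subseteq\theta$ containing $0$, and $\alpha_0<\omega_1$, such that $\langle b_\zeta(\alpha)\colon\zeta\in D\rangle$ is increasing for every $\alpha\ge\alpha_0$. Indeed, if $\cf\,\theta=\omega$, use a cofinal $\omega$-sequence; otherwise use $0$ and the limit points of $C_\theta$. Given $\xi<\theta$, take consecutive members $\zeta,\zeta'$ of $D$ with $\zeta\le\xi<\zeta'$. Choose $h_\theta(\xi)\ge\alpha_0,h_{\zeta'}(\xi)$ so large that $b_\zeta(\alpha)\le b_\xi(\alpha)<b_{\zeta'}(\alpha)$ for all $\alpha\ge h_\theta(\xi)$. This function works. \fin

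\begin{theorem}\label{indep}
If ZFC is consistent, then each of the following is consistent with ZFC $+$ CH $+$ $2^{\aleph_1}=\aleph_{\omega_1+1}$.

(i) Whenever $|R|<2^{\aleph_1}$ and $\Gamma(J/R)=1$, there are $2^{\aleph_1}$ non-isomorphic non-standard uniserial modules of type $J/R$.

(ii) There is a valuation domain $R$ of cardinality $\aleph_{\omega_1}$ such that $\Gamma(Q/R)=1$ and every uniserial module of type $Q/R$ is standard.
\end{theorem}

\proof Let $M$ be obtained from L by adding $\chi^+$ Cohen subsets of $\omega_1$ with countable conditions. This forcing is countably closed and has the $\aleph_2$-chain condition. In $M$ we have CH, $\chi^{\aleph_0}=\chi$ and $2^{\aleph_1}=\chi^+$.

\medskip
(i) By Theorem~\ref{count}, it is enough to show that in $M$ the principle $\Un(\bar\kappa)$ fails for every suitable $\bar\kappa$ bounded by $\chi$. A proposed witness $F$ has cardinality at most $\chi$. So $F$ and $\bar\kappa$ belong to the submodel $M'$ generated by some $\chi$ of the Cohen subsets. Let $k\colon\omega_1\to2$ be the characteristic function of one of the others, and let $g(\delta)\in T_\delta$ be the constant sequence with value $k(\delta)$.

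Work in $M'$, with a condition $p_0$ of the remaining forcing and a name $\dot\eta$ for a member of $T_{\omega_1}$. Choose descending conditions $p_n$ and increasing countable ordinals $\delta_n$ so that $p_n$ says nothing about $k$ at or above $\delta_n$, and $p_{n+1}$ decides $\dot\eta\rest\delta_n$. Put $\delta=\sup_n\delta_n$. The union of the $p_n$ decides $F(\dot\eta\rest\delta)$ and leaves $k(\delta)$ free. So it has an extension forcing $F(\dot\eta\rest\delta)\ne g(\delta)$. Thus $F$ is not a witness.

\medskip
(ii) Let $\kappa_\alpha=\aleph_{\alpha+2}$. By Theorem~\ref{ring}, it is enough to force $\Un(\bar\kappa)$ over $M$ while preserving the cardinal arithmetic. Fix in L the functions $b_\xi$ of Lemma~\ref{free}.

We use a countable support iteration $\langle\mathbb P_i,\dot{\mathbb S}_i\colon i<\omega_2\rangle$, with limit $\mathbb P_{\omega_2}$. At stage $i$, let $\langle g^i_\xi\colon\xi<\chi^+\rangle$ list all the functions $\omega_1\to\omega_1$ of the current model; we check below that this is possible. A condition of $\mathbb S_i$ is a triple $(\gamma,u,f)$, where
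\begin{itemize}
\item $\gamma<\omega_1$ (the {\em height});
\item $u\subseteq\chi^+$ is countable, and the sequences $b_\xi\rest\gamma$ ($\xi\in u$) are distinct;
\item $f$ is a countable partial function from $\bigcup_{\alpha<\gamma}T_\alpha$ to $\omega_1$.
\end{itemize}
The triple $(\gamma',u',f')$ extends $(\gamma,u,f)$ if $\gamma'\ge\gamma$, $u'\supseteq u$, $f'\supseteq f$, and
\[
f'(b_\xi\rest\alpha)=g^i_\xi(\alpha)\qquad(\xi\in u,\ \gamma\le\alpha<\gamma').
\]
Since the $b_\xi\rest\gamma$ are distinct, any condition can be extended to have arbitrarily large height, and then to have any given $\xi$ in $u$. So the generic function $f_i$ satisfies, for every $\xi$,
\begin{equation}
f_i(b_\xi\rest\alpha)=g^i_\xi(\alpha)\quad\text{for all large }\alpha<\omega_1.\tag{$\sharp$}
\end{equation}
The coordinatewise union of a descending $\omega$-sequence is a lower bound for it. Thus each $\mathbb P_i$ is countably closed. In particular, the set of triples is the same at every stage, and only the ordering depends on $i$.

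Call $p\in\mathbb P_i$ {\em flat} if its support contains $0$ and its values there are canonical names for triples of one common height. Every condition has flat extensions of arbitrarily large height. To see this, build a descending sequence $p_n$, using bookkeeping to treat each coordinate in the union of the supports infinitely often. When a coordinate is treated, extend the triple there to a height above the prescribed bound and above all heights chosen earlier, and strengthen the earlier coordinates to decide it. At each coordinate take the union of the decided triples. The result is flat, and by induction on the coordinates it extends every $p_n$. Likewise, the coordinatewise union of a descending $\omega$-sequence of flat conditions is a flat lower bound.

We claim that each $\mathbb P_i$, $i\le\omega_2$, has the $\aleph_2$-chain condition. Let $p^0_j$ ($j<\omega_2$) be flat. Say that $\xi$ {\em occurs} in a flat condition if it belongs to one of its sets $u$. Given the $p^n_j$, the ordinals occurring in them are bounded by some $\theta<\chi^+$. Let $h_n\colon\theta\to\omega_1$ be as in Lemma~\ref{free}. Extend each $p^n_j$ to a flat $p^{n+1}_j$ whose height exceeds $h_n(\xi)$ for every $\xi$ occurring in $p^n_j$. Let $q_j$ be the union of the $p^n_j$.

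After thinning out, we may suppose that all the $q_j$ have the same height $\gamma$. If distinct ordinals $\zeta,\xi$ occur in $q_j,q_k$ respectively, then for some $n$ they occur in $p^n_j,p^n_k$. So $h_n(\zeta),h_n(\xi)<\gamma$, and $b_\zeta\rest\gamma\ne b_\xi\rest\gamma$. The third components of $q_j$ together form a countable partial function into $\omega_1$. By CH and the $\Delta$-system lemma, there are $j\ne k$ for which these functions are compatible. The coordinatewise union of $q_j$ and $q_k$ is then a condition. It extends both, since the height has not increased. This proves the claim.

There are at most $\chi^+$ flat conditions. So, by induction on $i\le\omega_2$, each $\mathbb P_i$ preserves cardinals, CH and $2^{\aleph_1}=\chi^+$, and the required lists exist. The final model has the same countable sequences of ordinals as L, so $\bar\kappa$ is suitable in it. By the chain conditions, each function $\omega_1\to\omega_1$ of the final model is some $g^i_\xi$, and each set of $\aleph_1$ ordinals is contained in a set from L of cardinality $\aleph_1$.

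We verify $\Un(\bar\kappa)$ in this model. Using CH, fix bijections $\pi_\delta\colon{}^\delta\omega_1\to\omega_1$. Let $g\in\prod_{\delta\in\lim(\omega_1)}T_\delta$ be given. Choose $a\colon\omega_1\to\chi$ in L whose range contains all the ordinals $g(\delta)(\alpha)$. Choose $s_\delta\colon\delta\to\omega_1$ with $g(\delta)=a\circ s_\delta$. Let $g'(\delta)=\pi_\delta(s_\delta)$ for limit $\delta$, and let $g'$ vanish elsewhere. By $(\sharp)$ there are $i$, $\xi$ and $\gamma$ such that $g'(\delta)=f_i(b_\xi\rest\delta)$ for all $\delta\ge\gamma$. Put
\[
\eta(\alpha)=\bigl(a\cap(\omega_1\times\kappa_\alpha),\ i,\ g'\rest\gamma,\ b_\xi(\alpha)\bigr).
\]
The first entry is a partial function from $\omega_1$ to $\kappa_\alpha$ which lies in L, and by GCH in L there are only $\kappa_\alpha$ of these. So $\eta(\alpha)$ ranges over a fixed set of cardinality $\kappa_\alpha$.

From $\eta\rest\delta$ we can read off $g'(\delta)$: it is given by $g'\rest\gamma$ if $\delta<\gamma$, and is $f_i(b_\xi\rest\delta)$ otherwise. This yields $s_\delta$. Finally, $g(\delta)(\alpha)=a(s_\delta(\alpha))$ is less than $\kappa_\alpha$, so it can be read from the first entry of $\eta(\alpha)$. This procedure does not depend on $g$, and so defines the required function $F$. \fin

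\end{document}
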